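\documentclass{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\QI}{QI}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Htwo}{\mathbb H^2}
\newcommand{\Cu}{\mathcal P}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Rigidity of approximate lattices]{Quasi-isometric rigidity of non-uniform approximate lattices in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

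\begin{abstract}
Let $X$ be a rank one symmetric space of non-compact type other than the hyperbolic plane. We prove that every quasi-isometry between non-uniform approximate lattices in $\Isom(X)$ is at bounded distance from an isometry that commensurates them. Moreover, an abstract approximate group quasi-isometric to such an approximate lattice has a finite-to-one image commensurable with it. For lattices and abstract groups these are theorems of Schwartz. In the hyperbolic plane, all non-uniform approximate lattices are quasi-isometric.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $X$ be a rank one symmetric space of non-compact type, and let $G=\Isom(X)$. An \emph{approximate subgroup} of a group is a symmetric subset $\Lambda$ containing $1$ such that $\Lambda^2\subset\Lambda F$ for some finite set $F$. An approximate subgroup of $G$ is an \emph{approximate lattice} if $1$ is isolated in $\Lambda^2$ and $G=\Lambda\mathcal F$ for some Borel set $\mathcal F$ of finite Haar measure. It is \emph{non-uniform} if $\mathcal F$ cannot be taken compact. For example, let $k\subset\C$ be a number field not contained in $\R$, and let
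\begin{equation}\label{eq:example}
\Lambda_k=\{\gamma\in\SL_2(\mathcal O_k) : \|\tau(\gamma)\|\leq 2\text{ for all }\tau\}/\{\pm1\},
\end{equation}
where $\|\cdot\|$ is the operator norm and $\tau$ runs over the embeddings $k\to\C$ other than the inclusion and its conjugate. This is a non-uniform approximate lattice in $\Isom(\mathbb H^3)$. It is a Bianchi group when $k$ is imaginary quadratic.

Approximate lattices were introduced by Bj\"orklund and Hartnick \cite{BH} as non-commutative versions of Meyer's quasicrystals. We use the definition of Hrushovski \cite{Hr}, who classified them in semisimple groups. The large scale geometry of approximate groups is developed in \cite{BH,CHT}, where quasi-isometric rigidity is studied in the uniform case. In that case $\Lambda$ is quasi-isometric to the symmetric space itself. For non-uniform approximate lattices, finiteness properties and filling functions are studied in \cite{HW,Fil}.

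Schwartz \cite{Sc} proved that non-uniform \emph{lattices} in $G$ are quasi-isometrically rigid when $X$ is not the hyperbolic plane $\Htwo$. The analogue in simple groups of higher rank is due to Eskin \cite{Es}. As far as we know, the corresponding problem has been open for all non-uniform approximate lattices in $G$ that are not commensurable with lattices. Their cusps form an aperiodic pattern, whereas the last step of Schwartz's proof uses the periodicity of the pattern along each horosphere.

In this paper we solve the problem in rank one. Let $X\neq\Htwo$, and let $\Lambda\subset G$ be a non-uniform approximate lattice. Every quasi-isometry from $\Lambda$ to another such approximate lattice comes from an isometry that commensurates the two. In particular, the quasi-isometry group of $\Lambda$ is its commensurator (Theorem~\ref{thm:main}). Every abstract approximate group quasi-isometric to $\Lambda$ has a finite-to-one homomorphic image commensurable with $\Lambda$ (Theorem~\ref{thm:abstract}). For instance, the quasi-isometry type of $\Lambda_k$ determines the subfield $k\subset\C$ up to complex conjugation, and $\Lambda_k$ is quasi-isometric to no group when $[k:\Q]>2$. We do not treat groups of higher rank.

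Section~\ref{sec:prelim} fixes notation. In Sections~\ref{sec:systems} and~\ref{sec:reduction} we attach to $\Lambda$ a family of Busemann functions that $\Lambda$ preserves up to a bounded error. In Section~\ref{sec:horospheres} we extend a quasi-isometry to $X$, and in Section~\ref{sec:config} we differentiate its boundary map. These two steps follow the plan of \cite{Sc}. We replace periodicity by the fact that the images of a configuration of four cusps have only finitely many cross-ratios. The rigidity theorems are deduced in Section~\ref{sec:rigidity}. Section~\ref{sec:plane} completes the classification by treating $\Htwo$.

\section{Preliminaries}\label{sec:prelim}
Normalize the metric $d$ of $X$ so that the maximum of the sectional curvature is $-1$. We regard $G$ as the group of real points of $\bG=\Aut(\mathfrak g)$, where $\mathfrak g$ is the simple Lie algebra of $G$. Let $G^\circ$ and $\bG^\circ$ be the identity components in the real and Zariski topologies.

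\subsection{Approximate groups}
Subsets $A,B$ of a group are \emph{commensurable} if $A\subset BF$ and $B\subset AF$ for some finite $F$. Let $\Comm(\Lambda)$ be the group of all $g\in G$ such that $g\Lambda g^{-1}$ is commensurable with $\Lambda$.

Let $\Xi$ be a countable approximate subgroup of any group. Restrict to $\Xi$ a proper left-invariant metric on the group $\langle\Xi\rangle$ that it generates. The result is well defined up to coarse equivalence. For an approximate lattice $\Lambda$ and a point $o\in X$, the orbit map $\Lambda\to(\Lambda o,d)$ is a coarse equivalence, because $\Lambda^2$ is closed and discrete. Commensurable approximate lattices have orbits at finite Hausdorff distance. We will see that a non-uniform $\Lambda$ is coarsely equivalent to a geodesic space. Coarse equivalences between geodesic spaces are quasi-isometries, so we use the two terms interchangeably for approximate groups. The group of self-equivalences of $\Lambda$ modulo bounded distance is denoted $\QI(\Lambda)$.

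\subsection{The boundary}
Write $\partial X=N\cup\{\infty\}$. Here $N$ is the nilpotent Iwasawa group, identified with its graded Lie algebra $\mathfrak v\oplus\mathfrak z$. Left translations of $N$ and the dilations $\delta_t(u,w)=(e^tu,e^{2t}w)$ belong to $G$. Fix $o$ on the geodesic from $0$ to $\infty$. For suitable Euclidean norms, the \emph{Cygan metric} is
\[\sigma(a,a')=\|a^{-1}a'\|,\qquad \|(u,w)\|=(|u|^4+|w|^2)^{1/4}.\]
We use the following standard facts \cite{Mo2,Pa,Pl}.
\begin{enumerate}
\item[(B1)] The metric $\sigma$ is bi-Lipschitz to the Carnot--Carath\'eodory metric. A horosphere with its path metric is quasi-isometric to $(N,\sigma)$. Consider the two points at depth $t$ in the horoball above $a,a'\in N$. Their distance and the number $e^{-t}\sigma(a,a')$ are each bounded in terms of the other.
\item[(B2)] The cross-ratio
\[[a_1,a_2,a_3,a_4]=\frac{\sigma(a_1,a_3)\,\sigma(a_2,a_4)}{\sigma(a_1,a_4)\,\sigma(a_2,a_3)}\]
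extends to a continuous $G$-invariant function of four distinct points of $\partial X$.
\item[(B3)] If $X\neq\Htwo$, the subgroup of $G^\circ$ fixing $0$, $\infty$ and $o$ acts orthogonally on $\mathfrak v$ and transitively on its unit sphere.
\end{enumerate}

\begin{thm}[Mostow, Pansu \cite{Mo1,Mo2,Pa}]\label{thm:MP}
Quasi-isometric rank one symmetric spaces, normalized as above, are isometric. Suppose $X\neq\Htwo$, and let $h$ be the boundary map of a quasi-isometry of $X$, with $h(\infty)=\infty$. For almost every $z\in N$, the maps
\[h_{z,t}(a)=\delta_t\bigl(h(z)^{-1}h(z\,\delta_{-t}a)\bigr)\]
converge locally uniformly, as $t\to\infty$, to a graded automorphism $A_z$ of $N$. If $A_z|_{\mathfrak v}$ is a similarity for almost every $z$, then $h$ is the boundary map of an isometry.
\end{thm}

\subsection{Horoballs}
Busemann functions are taken to decrease toward their centers. Let $b$ be one, let $B=\{b<0\}$, and let $\pr_B:X\setminus B\to\partial B$ be the nearest point projection. The curvature bound gives $(e^b)''\geq e^b$ along unit speed geodesics, and the differential of $\pr_B$ has norm at most $e^{-b}$ \cite{HI}.

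\begin{lem}\label{lem:horoball}
\begin{enumerate}
\item A geodesic that leaves $B$ at time $0$ is at distance at least $t-1$ from $B$ at time $t\geq0$.
\item The $s$-neighborhoods of two disjoint horoballs intersect in a set whose diameter is bounded in terms of $s$.
\item The image under $\pr_B$ of a geodesic segment disjoint from $B$ has length at most $\pi$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) we have $e^b\geq\cosh t$. In (2), take two points of the intersection at distance $2t$. At their midpoint both Busemann functions satisfy $e^b\leq e^s/\cosh t$, so disjointness gives $\cosh t\leq e^s$. In (3) we have $e^b\geq\cosh(t-t_0)$, where $t_0$ minimizes $b$ on the segment, and $\int_\R dt/\cosh t=\pi$.
\end{proof}

\section{Cusp systems}\label{sec:systems}
Let $\Cu\subset\partial X$ be non-empty, and for each $\xi\in\Cu$ let $b_\xi$ be a Busemann function centered at $\xi$. Set
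\begin{gather*}
B_\xi=\{b_\xi<0\},\qquad \Omega=X\setminus\bigcup_{\xi\in\Cu}B_\xi,\\
G_c=\{g\in G: g\Cu=\Cu\text{ and }|b_{g\xi}\circ g-b_\xi|\leq c\text{ for all }\xi\in\Cu\}.
\end{gather*}
Each $G_c$ is symmetric and $G_cG_{c'}\subset G_{c+c'}$. Hence $G_\infty=\bigcup_cG_c$ is a group.

\begin{defn}
The family $(b_\xi)$ is a \emph{cusp system} for a subset $\Lambda\subset G$ if the following hold.
\begin{enumerate}
\item[(C1)] The horoballs $B_\xi$ are at mutual distance at least $1$.
\item[(C2)] $\Lambda\subset G_{c_0}$ for some $c_0$, and $\Omega$ lies in a bounded neighborhood of $\Lambda o$.
\item[(C3)] $G_\infty\cap G^\circ$ is Zariski dense in $\bG^\circ$.
\end{enumerate}
\end{defn}

Fix a cusp system for $\Lambda$. For $g\in G_c$ and $\xi\in\Cu$ we have
\begin{equation}\label{eq:near}
d(go,\partial B_{g\xi})\leq|b_\xi(o)|+c.
\end{equation}
Thus $G_co$ lies in a bounded neighborhood of $\Omega$, and $\Lambda o$ is at finite Hausdorff distance from $\Omega$.

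Let $d_\Omega$ be the path metric of $\Omega$. On each $\partial B_\xi$ it agrees with the path metric of the horosphere, since $\pr_{B_\xi}$ does not increase lengths. Replacing the parts of a geodesic that lie in horoballs by paths on horospheres gives
\begin{equation}\label{eq:rho}
d\leq d_\Omega\leq\rho(d)\quad\text{on }\Omega,
\end{equation}
for an increasing function $\rho\geq1$ depending only on $X$. Thus $\Lambda o$ is coarsely equivalent to the geodesic space $(\Omega,d_\Omega)$.

\begin{lem}\label{lem:finite}
For each $R$, the set $\Cu(R)=\{\xi\in\Cu: b_\xi(o)\leq R\}$ is finite. A geodesic ray ending at a point outside $\Cu$ meets $\Omega$ at arbitrarily large times. The set $\Cu$ is countable and dense in $\partial X$.
\end{lem}
\begin{proof}
Take $R\geq0$. For $\xi\in\Cu(R)$, the horoball $B_\xi$ contains a unit ball within distance $R+2$ of $o$. These balls are disjoint, so $\Cu(R)$ is finite and $\Cu$ is countable. A ray that eventually avoids $\Omega$ stays in one horoball and so ends at its center.

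By (C3), $\Cu$ contains two distinct points $\xi,\eta$. Let $z\notin\Cu$. By (C2) and the statement about rays, there are $\lambda_j\in\Lambda$ with $\lambda_jo\to z$. The geodesic from $\lambda_j\xi$ to $\lambda_j\eta$ passes at bounded distance from $\lambda_jo$. Hence one of its endpoints tends to $z$ along a subsequence.
\end{proof}

\begin{prop}\label{prop:comm}
Each $G_c$ meets every compact subset of $G$ in a finite set. For $c\geq c_0$, the sets $G_c$ and $\Lambda$ are commensurable.
\end{prop}
\begin{proof}
The pointwise stabilizer of three boundary points is compact, and a decreasing chain of compact Lie groups terminates. Since $\Cu$ is dense, some $\Cu(R)$ therefore has trivial pointwise stabilizer. An element $g\in G_c$ with $d(go,o)\leq t$ maps $\Cu(R)$ into the finite set $\Cu(R+c+t)$, and $g$ is determined by this map. This proves the first statement.

For $g\in G_c$, \eqref{eq:near} and (C2) give $\lambda\in\Lambda$ with $d(go,\lambda o)$ bounded in terms of $c$. Then $\lambda^{-1}g$ lies in a fixed bounded subset of $G_{c+c_0}$, which is finite.
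\end{proof}

The next proof adapts the Zariski closure argument for approximate groups in \cite{BHS}.

\begin{prop}\label{prop:dense}
For large $c$, the set $G_c\cap G^\circ$ is Zariski dense in $\bG^\circ$.
\end{prop}
\begin{proof}
Let $Z_c$ be its Zariski closure, and choose $c$ so that $\dim Z_c$ is maximal. This dimension is positive, since $\Lambda$ is infinite and $G/G^\circ$ is finite. Let $Y$ be an irreducible component of $Z_c$ of that dimension. Choose $g\in Y\cap G_c\cap G^\circ$, and put $H=g^{-1}Y\subset Z_{2c}$. Real points are Zariski dense in $H$, so $H$ is defined over $\R$.

The closure of $H^{-1}H$ is irreducible, contains $H$, and lies in $Z_{4c}$. By maximality it equals $H$, so $H$ is a subgroup. For $\gamma\in G_\infty\cap G^\circ$, the same reasoning applied to $H\gamma H\gamma^{-1}$ shows that $\gamma$ normalizes $H$. By (C3), the real Lie algebra of $H$ is a non-zero ideal of $\mathfrak g$. Thus $Z_{2c}=\bG^\circ$.
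\end{proof}

\section{Reduction theory}\label{sec:reduction}
Let $k$ be a number field with ring of adeles $\A$, and let $v_0$ be an archimedean place. Let $\bH$ be a connected absolutely simple adjoint $k$-group, with $\bH(k_{v_0})$ identified with a subgroup of finite index in $G$. Write $\gamma^{v_0}$ for the component of $\gamma\in\bH(\A)$ away from $v_0$. For a compact symmetric neighborhood $W$ of $1$ in $\bH(\A^{v_0})$, the set
\[\Lambda(W)=\{\gamma\in\bH(k):\gamma^{v_0}\in W\}\subset G\]
is an \emph{arithmetic} approximate lattice. Its commensurability class does not depend on $W$, because any compact set is covered by finitely many sets $U$ with $UU^{-1}\subset W$.

\begin{thm}[Hrushovski {\cite[Theorem 7.4]{Hr}}]\label{thm:Hr}
Every approximate lattice in $G$ is commensurable with a lattice or with an arithmetic approximate lattice.
\end{thm}

To apply the cited theorem to the disconnected group $G$, replace $\Lambda$ by the commensurable set $\Lambda^2\cap G^\circ$. We use it only in the first sentence of the next proof.

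\begin{prop}\label{prop:exists}
Every non-uniform approximate lattice in $G$ is commensurable with one that has a cusp system.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:Hr} it suffices to consider lattices and the sets $\Lambda(W)$. A non-uniform lattice preserves a family of horoballs satisfying (C1) and acts cocompactly on the complement \cite{GR}. Then (C2) holds with $c_0=0$, and (C3) is the Borel density theorem.

Now consider $\Lambda(W)$. If $\bH$ were anisotropic, $\bH(k)\backslash\bH(\A)$ would be compact and $\Lambda(W)$ would be uniform. So $\bH$ has $k$-rank one. Let $\mathbf P$ be a proper parabolic $k$-subgroup, and let $\xi_0\in\partial X$ be the point fixed by $\mathbf P(k_{v_0})$. Put $\Cu=\bH(k)\xi_0$.

Let $\mathfrak h$ be the Lie algebra of $\bH$, and let $\mathfrak n$ be that of the unipotent radical of $\mathbf P$. Let $e$ be a $k$-rational generator of the line $\bigwedge^{\dim\mathfrak n}\mathfrak n\subset\bigwedge^{\dim\mathfrak n}\mathfrak h$. On the latter space choose an adelic height $\|\cdot\|=\prod_v\|\cdot\|_v$, with $\|\cdot\|_{v_0}$ invariant under the stabilizer of $o$ in $\bH(k_{v_0})$. For $\xi=\gamma\xi_0$ with $\gamma\in\bH(k)$, and for $g\in\bH(\A)$, put
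\[H_\xi(g)=\|g^{-1}\gamma e\|.\]
This is well defined by the product formula, and $H_{\lambda\xi}(\lambda g)=H_\xi(g)$ for $\lambda\in\bH(k)$. Reduction theory in $k$-rank one \cite{Go} gives two facts.
\begin{enumerate}
\item[(R1)] There is $\epsilon_0>0$ such that, for each $g$, at most one $\xi$ has $H_\xi(g)<\epsilon_0$.
\item[(R2)] For each $\epsilon>0$, the set $\{g:H_\xi(g)\geq\epsilon\text{ for all }\xi\}$ is compact modulo $\bH(k)$.
\end{enumerate}
Regard $\bH(k_{v_0})$ as a factor of $\bH(\A)$. By the Iwasawa decomposition there is $\alpha>0$ such that
\[b_\xi(go)=1+\alpha\log\bigl(H_\xi(g)/\epsilon_0\bigr),\qquad g\in\bH(k_{v_0}),\]
is a Busemann function centered at $\xi$. The horoballs $\{b_\xi<1\}$ are disjoint by (R1), which gives (C1).

For $\lambda\in\Lambda(W)$ and $g\in\bH(k_{v_0})$ we have
\[H_{\lambda\xi}(\lambda_{v_0}g)=H_\xi\bigl(g\,(\lambda^{v_0})^{-1}\bigr).\]
Elements of the compact set $W$ change heights by a bounded factor. Hence $\Lambda(W)\subset G_c$ for some $c$ depending on $W$. If $go\in\Omega$, then (R2) gives $g=\gamma g'$, with $\gamma\in\bH(k)$ and $g'$ in a fixed compact subset of $\bH(\A)$. Both $\gamma^{v_0}$ and $d(go,\gamma o)$ are then bounded. So (C2) holds for large $W$. Finally, $G_\infty$ contains $\bH(k)$, which is dense in $\bH(k_{v_0})$. This gives (C3).
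\end{proof}

\section{Horospheres}\label{sec:horospheres}
For lattices, the propositions of this section are due to Schwartz \cite{Sc}. We give proofs that use only (C1). An \emph{$L$-quasi-isometry}, or $L$-quasi-isometric embedding, has all its constants bounded by $L$.

\begin{lem}\label{lem:bottleneck}
For each $K\geq1$ there is $s_0$ with the following property. Let $x,y\in\Omega$, $p\in[x,y]\cap\Omega$ and $s\geq s_0$. Then every path in $\Omega$ from $x$ to $y$ of length at most $Ks$ passes within $d_\Omega$-distance $s/K$ of $p$.
\end{lem}
\begin{proof}
Let $C_x$ be the union of $[x,p]$ and the closures of the horoballs $B_\xi$ that meet it. Define $C_y$ in the same way from $[p,y]$. No horoball meets both segments, since horoballs are convex and $p\in\Omega$. The set $C=C_x\cup C_y$ is closed and uniformly quasiconvex.

For $w\in\Omega$, choose a nearest point $\pr(w)\in C$. It lies in $\Omega$, because $C\setminus\Omega$ is open in $X$. Projections to quasiconvex sets contract \cite[Chapter 10]{CDP}. Precisely, there is $\kappa$, depending only on $X$, such that
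\begin{equation}\label{eq:contract}
d(\pr w,\pr w')\leq\kappa\quad\text{whenever}\quad d(w,w')\leq\max\{1,d(w,C)\}.
\end{equation}

We claim that if $x'\in C_x$, $y'\in C_y$ and $d(x',y')\leq\kappa$, then $d(x',p)\leq\kappa_1$, where $\kappa_1$ depends only on $X$. If $x'\in[x,p]$, put $E=\{x'\}$ and $e=x'$. Otherwise let $E$ be the closed horoball of $C_x$ containing $x'$, and let $e$ be the point where $[x,p]$ leaves $E$. Define $E'$ and $e'$ symmetrically from $y'$. Then $p\in[e,e']$. Since the quadrilateral $e,x',y',e'$ is slim, the midpoint of $[e,e']$ is at bounded distance from $E\cup E'$. Lemma~\ref{lem:horoball}(1) then bounds $d(e,e')$. So $p$ and $x'$ are both at bounded distance from both $E$ and $E'$. This proves the claim if $E$ or $E'$ is a point, and Lemma~\ref{lem:horoball}(2) proves it otherwise.

Traverse the given path in steps of length at most $1$. The projection starts in $C_x$ and ends in $C_y$. By \eqref{eq:contract} and the claim, some point $w_0$ of the path has $d(\pr w_0,p)\leq\kappa_1$. Put $r=2K^2\rho(\kappa)$, and follow the path from $w_0$ to the first point $w_1$ with $d(w_1,C)\leq r$. Cut this subpath into at most $Ks/r+1$ pieces of length at most $r$, and apply \eqref{eq:contract} and \eqref{eq:rho} to each. We obtain
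\[d_\Omega(w_1,p)\leq\rho(r)+\rho(\kappa)\Bigl(\frac{Ks}{r}+1\Bigr)+\rho(\kappa_1)
=\frac{s}{2K}+\rho(r)+\rho(\kappa)+\rho(\kappa_1).\]
This is less than $s/K$ for large $s$.
\end{proof}

From now on $(b'_\xi)_{\xi\in\Cu'}$ is a second cusp system, for a set $\Lambda'$ of isometries of a rank one symmetric space $X'$. The objects attached to it carry primes. The spaces $\Omega$ and $\Omega'$ are given their path metrics.

\begin{prop}\label{prop:horosphere}
Suppose $X\neq\Htwo$. The image of an $L$-quasi-isometric embedding $q:(N,\sigma)\to\Omega'$ lies within distance $M$ of a single horosphere $\partial B'_\xi$. The constant $M$ depends only on $L$, $X$ and $X'$.
\end{prop}
\begin{proof}
Since $\dim N\geq2$, the complement of a point in $N$ is connected by horizontal paths. Compactness and dilation then give the following. For each $\eta>0$ there is $K$ such that, if $\sigma(a,a')=s$ and $\sigma(u,\{a,a'\})\geq\eta s$, some horizontal path from $a$ to $a'$ of length at most $Ks$ avoids the $s/K$-ball about $u$. Note also that a horizontal path of length $\ell$ gives a path in $\Omega'$ of length $O(\ell+1)$ that joins the images of its endpoints and stays within $2L$ of its image.

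Put $\epsilon=1/(10L)$, and let $\sigma(a,a')=s$. We claim that if $s$ is large, every $p\in[qa,qa']\cap\Omega'$ is within $d_{\Omega'}$-distance $\epsilon s$ of $qa$ or $qa'$. Apply Lemma~\ref{lem:bottleneck} to the path obtained from a shortest horizontal path from $a$ to $a'$. This gives $u\in N$ with $d_{\Omega'}(qu,p)=o(s)$, uniformly in the data. Suppose $\sigma(u,\{a,a'\})\geq\epsilon s/(2L)$. A horizontal path avoiding $u$ as above then gives a path from $qa$ to $qa'$ of length $O(s)$ whose distance from $p$ is at least a fixed multiple of $s$. This contradicts Lemma~\ref{lem:bottleneck}. So $u$ is within $\epsilon s/(2L)$ of $a$ or $a'$, and the claim follows.

For $B=B'_\xi$ put
\[w_B(a,a')=d_{\Omega'}(\pr_Bqa,\pr_Bqa').\]
By Lemma~\ref{lem:horoball}(3), $w_B\leq\pi$ if $[qa,qa']$ misses $B$. If the segment meets $B$, then $w_B$ differs by at most $2\pi$ from the $d_{\Omega'}$-distance between its points of entry and exit. By the claim, each of these points is within $\epsilon s$ of $qa$ or $qa'$. Thus either
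\begin{equation}\label{eq:gap}
w_B(a,a')\leq\frac{s}{5L}+2\pi\qquad\text{or}\qquad w_B(a,a')\geq\frac{4s}{5L}-L-2\pi.
\end{equation}
Fix $s$ so large that the claim holds and the second bound exceeds the first by more than $4L$. In the second case the entry and exit points are near different endpoints, so $qa$ is within $\epsilon s$ of $\partial B$.

For a given pair $(a,a')$, the second case occurs for some $B$. Indeed, take the last point of $[qa,qa']\cap\Omega'$ within $\epsilon s$ of $qa$. There the segment enters a horoball, and it leaves that horoball within $\epsilon s$ of $qa'$. Now $w_B$ changes by at most $4L$ when $a$ and $a'$ move by at most $1$. The set of pairs with $\sigma(a,a')=s$ is connected, being a product of $N$ with a sphere of positive dimension. So for this $B$ the second case of \eqref{eq:gap} holds for all such pairs. Take $M=\epsilon s$.
\end{proof}

\begin{prop}\label{prop:extend}
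Suppose $X\neq\Htwo$, and let $q:\Omega\to\Omega'$ be an $L$-quasi-isometry. Then $q$ is at bounded distance from the restriction of a quasi-isometry $\Phi:X\to X'$. The boundary map $h$ of $\Phi$ satisfies
\[h(\Cu)=\Cu',\qquad\Phi(\partial B_\xi)\subset\partial B'_{h\xi}\quad(\xi\in\Cu).\]
All constants depend only on $L$, $X$ and $X'$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:horosphere}, $q$ maps each $\partial B_\xi$ uniformly close to some $\partial B'_{\xi'}$. Since $N$ does not embed quasi-isometrically in a line, $X'\neq\Htwo$. So the same applies to a quasi-inverse of $q$. By Lemma~\ref{lem:horoball}(2), the two resulting maps between $\Cu$ and $\Cu'$ are mutually inverse. After a uniformly bounded change, $q$ restricts to uniform quasi-isometries $\partial B_\xi\to\partial B'_{\xi'}$.

Let $\Phi=q$ on $\Omega$. Send the point of $B_\xi$ at depth $t$ above $a\in\partial B_\xi$ to the point of $B'_{\xi'}$ at depth $t$ above $q(a)$. By (B1) and \eqref{eq:rho}, points at distance at most $1$ have images at uniformly bounded distance. The same construction for the quasi-inverse gives a coarse inverse of $\Phi$ with the same property. Hence $\Phi$ is a quasi-isometry, and $h\xi=\xi'$.
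\end{proof}

\section{Configurations of cusps}\label{sec:config}
\begin{thm}\label{thm:isometry}
Suppose $X\neq\Htwo$. For each $L$ there is $M$ such that every $L$-quasi-isometry $q:\Omega\to\Omega'$ is within distance $M$ in $X'$ of a unique isometry $g:X\to X'$. Moreover,
\[g\Cu=\Cu'\qquad\text{and}\qquad|b'_{g\xi}\circ g-b_\xi|\leq M\quad(\xi\in\Cu).\]
\end{thm}

Let $\Phi$ and $h$ be as in Proposition~\ref{prop:extend}. By Theorem~\ref{thm:MP} we may identify $X'$ with $X$, and we do so in such a way that $h(\infty)=\infty$. A \emph{configuration} is an ordered quadruple $\zeta$ of distinct points of $\partial X$. We write $[\zeta]$ for its cross-ratio.

\begin{lem}\label{lem:crossratio}
Let $\zeta$ be a configuration in $\Cu$, and let $c\geq0$. Then the set
\[\Sigma(\zeta,c)=\{[hg\zeta]: g\in G_c\}\]
is finite.
\end{lem}
\begin{proof}
Write $\zeta=(\xi_1,\dots,\xi_4)$. All bounds below are independent of $g\in G_c$. By \eqref{eq:near}, the point $go$ is at bounded distance from each $\partial B_{g\xi_i}$. Hence $\Phi(go)$ is at bounded distance from each $\partial B'_{hg\xi_i}$, and in particular from $\Omega'$. By (C2) there is $\lambda'\in\Lambda'$ with $\lambda'o$ at bounded distance from $\Phi(go)$. The numbers $b'_{hg\xi_i}(\lambda'o)$ are then bounded. By (C2) again, the four points $\lambda'^{-1}hg\xi_i$ lie in $\Cu'(R)$ for a fixed $R$. This set is finite, and $[hg\zeta]=[\lambda'^{-1}hg\zeta]$.
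\end{proof}

The magnification in the next proof goes back to Mostow and is used as in \cite{Sc,Sc2}.

\begin{lem}\label{lem:similarity}
Let $z\in N\setminus\Cu$ be a point at which the automorphism $A=A_z$ of Theorem~\ref{thm:MP} exists. Then $A|_{\mathfrak v}$ is a similarity.
\end{lem}
\begin{proof}
Extend $A$ to a homeomorphism of $\partial X$ by $A(\infty)=\infty$. Let $g_t\in G$ act on $N$ by $a\mapsto z\,\delta_{-t}a$. The maps $hg_t$ and $h_{z,t}$ differ by composition on the left with an element of $G$. So they give the same cross-ratio to every configuration.

The point $g_to$ runs along a ray ending at $z$. By Lemma~\ref{lem:finite}, $g_{t_j}o\in\Omega$ for some $t_j\to\infty$. By (C2), after passing to a subsequence,
\[g_{t_j}=\lambda_jf_j,\qquad\lambda_j\in G_{c_0},\quad f_j\to f\in G.\]
Choose $c$ as in Proposition~\ref{prop:dense}, and let $\zeta$ be a configuration in $\Cu$. Let $\gamma\in G_c\cap G^\circ$ be such that $f^{-1}\gamma\zeta$ does not contain $\infty$. Then
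\[[Af^{-1}\gamma\zeta]=\lim_j\,[h_{z,t_j}f_j^{-1}\gamma\zeta]=\lim_j\,[h\lambda_j\gamma\zeta].\]
Since $\lambda_j\gamma\in G_{c+c_0}$, the limit lies in the finite set $\Sigma(\zeta,c+c_0)$.

Put $\zeta'=f^{-1}\zeta$, and consider the continuous function
\[r(g)=[Ag\zeta']^4,\qquad g\in G^\circ.\]
The action of $G^\circ$ on the open Bruhat cell $N$ is rational, and $A$ and $\sigma^4$ are polynomial. Therefore $r$ agrees with a rational function on $\bG^\circ$ away from the proper subvariety where $g\zeta'$ contains $\infty$. Away from that subvariety, $r$ takes only finitely many values on the Zariski dense set $f^{-1}(G_c\cap G^\circ)f$. Since $\bG^\circ$ is irreducible, $r$ is constant. Thus
\begin{equation}\label{eq:invariant}
[Ag\zeta']=[A\zeta']\qquad(g\in G^\circ).
\end{equation}
The set $f^{-1}\Cu$ is dense in $\partial X$, so \eqref{eq:invariant} holds for every configuration $\zeta'$.

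Take $\zeta'=(0,\infty,u,v)$, where $u$ and $v$ are distinct unit vectors of $\mathfrak v$, and take $g$ in the subgroup of (B3). Then \eqref{eq:invariant} becomes
\[\frac{|Agu|}{|Agv|}=\frac{|Au|}{|Av|}.\]
So $|Agu|/|Au|$ does not depend on the unit vector $u$. It equals $1$, because $|Agu|$ and $|Au|$ have the same maximum on the unit sphere. By the transitivity in (B3), $|Au|$ is constant on that sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isometry}]
Since $\Cu$ is countable, Lemma~\ref{lem:similarity} applies to almost every $z$. By Theorem~\ref{thm:MP}, $h$ is the boundary map of an isometry $g$. Two quasi-isometries of $X$ with the same boundary map are at a distance bounded in terms of their constants. This follows from the Morse lemma, since every point of $X$ is uniformly close to all three sides of some ideal triangle. So $g$ is uniformly close to $\Phi$, and hence to $q$ on $\Omega$.

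The function $b'_{g\xi}\circ g-b_\xi$ is constant. Evaluating it at a point of $\partial B_\xi$ shows that it is bounded by the distance between $g$ and $\Phi$. Finally, $\Omega$ accumulates at every point of $\partial X$, so at most one isometry is at bounded distance from $q$.
\end{proof}

\section{Rigidity}\label{sec:rigidity}
In this section $X\neq\Htwo$, and $\Lambda\subset G$ is a non-uniform approximate lattice. The statements depend only on commensurability classes. By Proposition~\ref{prop:exists}, we may assume in the proofs that the approximate lattices have cusp systems.

\begin{thm}\label{thm:main}
Let $\Lambda'$ be a non-uniform approximate lattice in the isometry group of a rank one symmetric space $X'$. Every quasi-isometry $\Lambda\to\Lambda'$, viewed as a map of orbits, is at bounded distance from a unique isometry $g:X\to X'$. The set $g\Lambda g^{-1}$ is commensurable with $\Lambda'$. Conversely, every isometry with this property induces a quasi-isometry $\Lambda\to\Lambda'$. In particular,
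\[\QI(\Lambda)\cong\Comm(\Lambda).\]
\end{thm}
\begin{proof}
A quasi-isometry $\Lambda\to\Lambda'$ gives a quasi-isometry $\Omega\to\Omega'$. Let $g$ and $M$ be given by Theorem~\ref{thm:isometry}. For every $c$,
\[gG_cg^{-1}\subset G'_{c+2M},\qquad g^{-1}G'_cg\subset G_{c+2M}.\]
By Proposition~\ref{prop:comm}, $g\Lambda g^{-1}$ and $\Lambda'$ are commensurable. Conversely, if they are commensurable, then $g\Lambda o$ is at finite Hausdorff distance from $\Lambda'go$.
\end{proof}

\begin{thm}\label{thm:abstract}
Let $\Xi$ be a countable approximate subgroup of an arbitrary group, and suppose that $\Xi$ is quasi-isometric to $\Lambda$. Then there is a homomorphism $\varphi:\langle\Xi\rangle\to G$ such that $\varphi(\Xi)$ is commensurable with $\Lambda$ and $\Xi^m\cap\ker\varphi$ is finite for every $m$.
\end{thm}
\begin{proof}
We use the quasi-action by left translation from \cite{BH}. Let $f:\Xi\to\Omega$ be a coarse equivalence, with coarse inverse $\bar f$. Extend $f$ to $\langle\Xi\rangle$ by first moving to a nearest point of $\Xi$. Each $\Xi^m$ lies in a bounded neighborhood of $\Xi$, so $f|_{\Xi^m}$ is a coarse equivalence.

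For $\gamma\in\langle\Xi\rangle$ define $q_\gamma:\Omega\to\Omega$ by $q_\gamma(x)=f(\gamma\bar f(x))$. Left translations are isometries of $\langle\Xi\rangle$. Hence, for $\gamma,\gamma'\in\Xi^m$, the map $q_\gamma$ is coarsely Lipschitz and $q_\gamma q_{\gamma'}$ is at bounded distance from $q_{\gamma\gamma'}$, with constants depending only on $m$. It follows that $q_\gamma$ is an $L_m$-quasi-isometry for all $\gamma\in\Xi^m$.

Let $\varphi(\gamma)$ be the isometry attached to $q_\gamma$ by Theorem~\ref{thm:isometry}. By uniqueness, $\varphi$ is a homomorphism. The constant in that theorem depends only on $L_m$. So $\varphi(\Xi^m)\subset G_{c_m}$ for some $c_m$, and $d(\varphi(\gamma)o,f(\gamma))$ is bounded on $\Xi^m$. Since $f|_{\Xi^m}$ is proper, $\Xi^m\cap\ker\varphi$ is finite. Since $f(\Xi)$ is coarsely dense in $\Omega$, the set $\varphi(\Xi)$ satisfies (C2). By Proposition~\ref{prop:comm}, both $\varphi(\Xi)$ and $\Lambda$ are commensurable with $G_c$ for large $c$.
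\end{proof}

\begin{cor}\label{cor:group}
The approximate lattice $\Lambda$ is quasi-isometric to a countable group if and only if it is commensurable with a lattice. For $\Lambda=\Lambda(W)$ as in Section~\ref{sec:reduction}, this happens if and only if $k$ is $\Q$ or imaginary quadratic.
\end{cor}
\begin{proof}
If $\Xi$ is a group in Theorem~\ref{thm:abstract}, then $\Gamma=\varphi(\Xi)$ is a subgroup of $G$ contained in some $G_c$, so it is discrete. It has finite covolume because $\Lambda\subset\Gamma F$ with $F$ finite. The converse is clear.

If $v_0$ is the only archimedean place of $k$, we may take $W$ to be a subgroup, and then $\Lambda(W)$ is a lattice. Suppose that $v_1$ is another archimedean place and that a lattice $\Gamma$ is commensurable with $\Lambda(W)$. Then $\Gamma\cap\bH(k)$ has finite index in $\Gamma$ and is bounded in $\bH(k_{v_1})$. As a non-uniform lattice, it contains a non-trivial unipotent element \cite{GR}. The powers of that element are unbounded in $\bH(k_{v_1})$, a contradiction.
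\end{proof}

\begin{cor}\label{cor:bianchi}
The approximate lattices $\Lambda_k$ and $\Lambda_{k'}$ of \eqref{eq:example} are quasi-isometric if and only if $k'=k$ or $k'=\bar k$, where the bar denotes complex conjugation. Moreover,
\[\QI(\Lambda_k)\cong\begin{cases}\PGL_2(k)&\text{if }\bar k\neq k,\\ \PGL_2(k)\rtimes\mathbb Z/2\mathbb Z&\text{if }\bar k=k.\end{cases}\]
\end{cor}
\begin{proof}
The set $\Lambda_k$ is commensurable with $\Lambda(W)$ for $\bH=\PGL_2$, and here $\Cu=\mathbb P^1(k)$. By Theorem~\ref{thm:isometry}, a quasi-isometry gives a M\"obius or anti-M\"obius map carrying $\mathbb P^1(k)$ onto $\mathbb P^1(k')$. After composition with an element of $\PGL_2(k')$, this map fixes $0$, $1$ and $\infty$. It is then the identity or complex conjugation. Conversely, $\PGL_2(k)$ commensurates $\Lambda_k$, and complex conjugation carries $\Lambda_k$ to $\Lambda_{\bar k}$.
\end{proof}

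\section{The hyperbolic plane}\label{sec:plane}
In the remaining case we retract $X$ onto the set where the smallest of the functions $b_\xi$ is attained at least twice. For arithmetic groups of $\Q$-rank one, this is the spine used in \cite{Ya}.

\begin{thm}\label{thm:plane}
Every non-uniform approximate lattice in $\Isom(\Htwo)$ is quasi-isometric to the trivalent tree.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:exists} we may assume that there is a cusp system. By (C2) and \eqref{eq:near}, there is $R$ such that $\min_\xi b_\xi\leq R$ on $X$. Put
\[V_\xi=\{x:b_\xi(x)\leq b_\eta(x)\text{ for all }\eta\in\Cu\},\qquad T=\bigcup_\xi\partial V_\xi.\]
Then $B_\xi\subset V_\xi\subset\{b_\xi\leq R\}$. By the packing argument of Lemma~\ref{lem:finite}, a ball of given radius meets a bounded number of the $V_\xi$. Each locus $\{b_\xi=b_\eta\}$ is a geodesic, so the $V_\xi$ are convex polygons tiling $X$. Thus $T\subset\Omega$ is a graph whose valences are bounded and at least $3$. Its edges have bounded length by Lemma~\ref{lem:horoball}(2).

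The difference $b_\xi-b_\eta$ strictly decreases along geodesics toward $\xi$. Hence every geodesic issuing from $\xi$ crosses $\partial V_\xi$ exactly once. Flowing along these geodesics gives a deformation retraction of $X$ onto $T$. It preserves $\Omega$ and moves points of $\Omega$ by at most $R$. In particular, $T$ is a tree.

Give each edge of $T$ length $1$. The inclusion $T\to\Omega$ is coarsely Lipschitz. The retraction takes a path of length $1$ in $\Omega$ to a connected set of bounded diameter in $X$. Such a set meets a bounded number of edges, so the retraction is also coarsely Lipschitz. Therefore $\Omega$ is quasi-isometric to $T$. A tree whose valences are bounded and at least $3$ is quasi-isometric to the trivalent tree \cite{MSW}.
\end{proof}

\end{document}
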